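\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage[hmargin=3.2cm,foot=0.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\bia}{\mathfrak{b}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Det}{det}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}

\title[Convex bodies with a prescribed projection function]{On the existence of convex bodies with a prescribed projection function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

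\begin{abstract}
By a theorem of Aleksandrov, an origin-symmetric convex body in $\RR^n$ is determined by the volumes of its $k$-dimensional projections. Which functions on the Grassmannian arise in this way is classical for $k=1$ and $k=n-1$, but has remained open in the dimensions in between. We answer this question for bodies of class $C^2_+$. For $2\leq k\leq n-3$ the answer is a pointwise algebraic condition on the inverse cosine transform of the function; for $k=n-2$ a system of first order differential equations has to be added.
\end{abstract}

\maketitle

\section{Introduction}

The $k$th projection function of a convex body $K\subset\RR^n$ is the function
$$V_k(K|\,\cdot\,)\colon \Gr_k(\RR^n)\to\RR$$
that assigns to a $k$-dimensional linear subspace $E$ the volume of the orthogonal projection $K|E$. Projection functions are among the basic data of Geometric Tomography \cite{Gardner}. The fundamental uniqueness result is Aleksandrov's projection theorem: for $1\leq k\leq n-1$, an origin-symmetric convex body with interior points is determined by its $k$th projection function (see \cite[Section 3.3]{Gardner}).

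A matching existence theorem is available in two cases. For $k=1$ the projection functions are the even support functions. For $k=n-1$ Minkowski's existence theorem shows that the projection functions of bodies with interior points are the cosine transforms of the even measures on the sphere that are not concentrated on a great subsphere. If $1<k<n-1$, then the dimension of the Grassmannian exceeds that of the sphere, and prescribing the projection function is a nonlinear and overdetermined problem.

\begin{problem}\label{problem}
For $1<k<n-1$, which functions on $\Gr_k(\RR^n)$ are the $k$th projection functions of origin-symmetric convex bodies?
\end{problem}

Projection functions of intermediate order have been studied in particular by Goodey, Schneider, and Weil \cite{GSW:Rank,GSW:Survey}. Their closed linear span is the closure of the range of the cosine transform on $\Gr_k(\RR^n)$, which was determined by Alesker and Bernstein \cite{AleskerBernstein}. Representations by integrals over flag manifolds were obtained in \cite{GHHRW}, and the possible areas of the six coordinate projections of a body in $\RR^4$ were recently described in \cite{HHMWW}. These results do not decide whether a given function is a projection function. To our knowledge no criterion for this has been found for any $1<k<n-1$, even among smooth bodies. In this article we solve Problem~\ref{problem} for all such $k$ in the class $C^2_+$ of bodies with $C^2$ boundary and positive Gauss curvature.

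\subsection{Statement of the theorems}

We assume from now on that $2\leq k\leq n-2$. Let $\calF_k$ be the manifold of pairs $(u,E)$ with $u\in S^{n-1}$ and $E\in\Gr_k(u^\perp)$. To $(w,E)\in\calF_k$ we attach the $k$-dimensional hemisphere
$$H(E,w)=\{u\in S^{n-1}\cap(E+\RR w)\colon \ip uw\geq0\}.$$

\begin{definition}
A continuous function $\rho\colon\calF_k\to\RR$ is a \emph{density} of $f\colon\Gr_k(\RR^n)\to\RR$ if
\begin{equation}\label{eq:density}
f(E)=\int_{H(E,w)}\ip uw\,\rho\big(u,(E+\RR w)\cap u^\perp\big)\,du\qquad\text{for all }(w,E)\in\calF_k .
\end{equation}
It is \emph{even} if $\rho(-u,E)=\rho(u,E)$.
\end{definition}

For even $\rho$, equation \eqref{eq:density} says that in each $(k+1)$-dimensional subspace $F$ the function $w\mapsto 2f(F\cap w^\perp)$ is the spherical cosine transform of $u\mapsto\rho(u,F\cap u^\perp)$. This transform is injective on even measures and is a topological automorphism of the space of smooth even functions (see \cite[Section 3.5]{Schneider}). Hence $f$ has at most one even density, and \emph{every} smooth $f$ has one.

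If $A$ is a symmetric bilinear form on a Euclidean space and $E$ is a subspace, we write $\Det_EA$ for the determinant of $A|_E$ in an orthonormal basis of $E$.

\begin{definition}
A function $\rho\colon\calF_k\to\RR$ is \emph{ellipsoidal} if for every $u\in S^{n-1}$ there is a positive definite form $A(u)$ on $u^\perp$ such that
\begin{equation}\label{eq:ellipsoidal}
\rho(u,E)=\Det_EA(u)\qquad\text{for all }E\in\Gr_k(u^\perp).
\end{equation}
\end{definition}

Equivalently, $\rho(u,\cdot)$ is the square of the $k$th projection function of an ellipsoid in $u^\perp$. Note that no relation between the forms $A(u)$ at different points is required. If $K$ is of class $C^2_+$ and $A_K(u)$ is the Hessian of its support function at $u$, restricted to $u^\perp$, then
$$\rho_K(u,E)=\Det_EA_K(u)$$
is an ellipsoidal density of $V_k(K|\,\cdot\,)$. This observation underlies the uniqueness theorems of Howard and Hug \cite{HowardHug}. Our main result is that the resulting necessary condition is sufficient.

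\begin{theorem}\label{thm:main}
Let $2\leq k\leq n-3$. For $f\colon\Gr_k(\RR^n)\to\RR$ the following are equivalent.
\begin{enumerate}
\item[(a)] $f$ is the $k$th projection function of an origin-symmetric body of class $C^2_+$.
\item[(b)] $f$ has an even density, and this density is ellipsoidal.
\item[(c)] $f$ has a positive even density and is the $k$th projection function of some origin-symmetric convex body.
\end{enumerate}
\end{theorem}

By (c), the theorem decides Problem~\ref{problem} for every function with a positive even density, with no a priori assumption on the regularity of the body. The existence part needs no symmetry.

\begin{theorem}\label{thm:general}
Let $2\leq k\leq n-3$. If $\rho$ is an ellipsoidal density of a function $f$, then $\rho=\rho_K$ for a body $K$ of class $C^2_+$, which is unique up to translation. Consequently, $f$ is the $k$th projection function of a body of class $C^2_+$ if and only if it has an ellipsoidal density.
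\end{theorem}

The form $A(u)$ in \eqref{eq:ellipsoidal} is unique and, if $\rho$ is continuous, depends continuously on $u$ (Lemma~\ref{lemma:minors}). We regard it as a symmetric $n\times n$ matrix with $A(u)u=0$ and put $A(tu)=t^{-1}A(u)$ for $t>0$. If $k=n-2$, then $\rho$ is ellipsoidal precisely if $\rho(u,u^\perp\cap v^\perp)=\ip{T(u)v}{v}$ for all unit vectors $v\in u^\perp$, with $T(u)$ positive definite on $u^\perp$. In this case $T$ is the cofactor matrix of $A$, that is, $A=(\det T)^{1/k}\,T^{-1}$ on $u^\perp$.

\begin{theorem}\label{thm:codim2}
Let $k=n-2$. A function $f\colon\Gr_k(\RR^n)\to\RR$ is the $k$th projection function of an origin-symmetric body of class $C^2_+$ if and only if it has an even ellipsoidal density and the associated matrix field satisfies
\begin{equation}\label{eq:codazzi}
\partial_lA_{ij}=\partial_jA_{il},\qquad 1\leq i,j,l\leq n,
\end{equation}
on $\RR^n\setminus\{0\}$ in the sense of distributions. For no $n\geq4$ can condition \eqref{eq:codazzi} be omitted.
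\end{theorem}

\begin{remark}
Functions without a positive continuous density, such as the projection functions of polytopes, are not covered by these theorems. They are reached only as limits; see the remark at the end of Section~\ref{sec:proof}.
\end{remark}

For $k=1$ and $k=n-1$, sums of projection functions are projection functions, by Minkowski and Blaschke addition. Also the Radon transforms of projection functions into these two Grassmannians are projection functions; see \cite{Goodey,BOS}. For area measures of intermediate order, additivity is known to fail \cite{GoodeySchneider}. Theorem~\ref{thm:main} tells us for exactly which bodies such constructions are possible in the intermediate dimensions. Let us call two positive definite forms $A,B$ \emph{almost proportional} if $\rank(A-\lambda B)\leq1$ for some $\lambda$.

\begin{corollary}\label{cor:sums}
Let $2\leq k\leq n-3$, let $K$ and $L$ be of class $C^2_+$, and let $\mathcal P_k$ be the set of $k$th projection functions of all origin-symmetric convex bodies in $\RR^n$.
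\begin{enumerate}
\item[(i)] For origin-symmetric $K$ and $L$, the sum $V_k(K|\,\cdot\,)+V_k(L|\,\cdot\,)$ lies in $\mathcal P_k$ if and only if $A_K(u)$ and $A_L(u)$ are almost proportional for all $u$.
\item[(ii)] $V_k(K|\,\cdot\,)$ lies in $\mathcal P_k$ if and only if $A_K(u)$ and $A_K(-u)$ are almost proportional for all $u$.
\item[(iii)] For origin-symmetric $K$ and $1\leq i<k$, the intrinsic volume $V_i(K|E)$, as a function of $E\in\Gr_k(\RR^n)$, lies in $\mathcal P_k$ if and only if at each boundary point of $K$ at least $n-2$ principal curvatures coincide.
\end{enumerate}
\end{corollary}

None of these conditions depends on $k$. They hold, for example, for bodies of revolution with a common axis.

\subsection{Outline of the proof}

Given an ellipsoidal density, consider on $\RR^n\setminus\{0\}$ the continuous $1$-forms
\begin{equation}\label{eq:omega}
\omega_i=\sum_{j=1}^nA_{ij}\,dx_j,\qquad i=1,\ldots,n.
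\end{equation}
The field $A$ is the Hessian of a support function as soon as these forms are closed, which is the Codazzi equation \eqref{eq:codazzi}. Closedness will always be meant in the sense of distributions, and for $I=\{i_1<\cdots<i_k\}$ we write $\omega_I=\omega_{i_1}\wedge\cdots\wedge\omega_{i_k}$.

The only information that links different points of the sphere is that the integral in \eqref{eq:density} does not depend on $w$. Our first step turns this into a differential equation.

\begin{proposition}\label{prop:bianchi}
If $\rho$ is an ellipsoidal density of some function on $\Gr_k(\RR^n)$, then the forms $\omega_I$, $|I|=k$, are closed.
\end{proposition}

For the proof we place $\Lambda^kA$ in a rotation-invariant linear space in which the smooth elements are dense. We then compute a first variation and analyze the resulting integral equation by means of highest weight vectors. The same combination of tools is used by Wannerer \cite{Wannerer} to characterize angular valuations.

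The second step passes from the products to their factors.

\begin{proposition}\label{prop:thomas}
Let $\omega_1,\ldots,\omega_N$ be continuous $1$-forms on an open subset of $\RR^n$ that span a space of dimension at least $k+2$ at every point. If all products $\omega_I$, $|I|=k$, are closed, then every $\omega_i$ is closed.
\end{proposition}

For differentiable forms and $k=2$ this is the mechanism behind a theorem of Thomas \cite{Thomas}: for a second fundamental form of rank at least four, the Codazzi equation follows from the Gauss equation and the Bianchi identity. Since our forms are merely continuous, the Leibniz rule is not available. We replace it by a perturbation argument based on Lipschitz truncation, a device that we borrow from the proof of the rigidity estimate of Friesecke, James, and M\"uller \cite{FJM}. The forms \eqref{eq:omega} span a space of dimension $n-1$, and this is where the condition $k\leq n-3$ comes from.

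\section{Preliminaries}

\subsection{Convex geometry}\label{sec:convex}

We use \cite{Schneider} as our reference for convex bodies. A convex body $K$ is of class $C^2_+$ if and only if its support function $h_K$ is $C^2$ on $\RR^n\setminus\{0\}$ and $A_K(u)=D^2h_K(u)|_{u^\perp}$ is positive definite for all $u\in S^{n-1}$ \cite[Section 2.5]{Schneider}. The surface area measure of $K$ then has the density $\det A_K$.

For an arbitrary convex body, $h_K$ has a second order Taylor expansion at almost every $u\in S^{n-1}$, by Aleksandrov's differentiability theorem. Thus $A_K(u)$ is defined and positive semidefinite almost everywhere, and $\det A_K$ is the density of the absolutely continuous part of the surface area measure (see, e.g., \cite{Hug}).

Let $(w,E)\in\calF_k$ and $F=E+\RR w$, and let $S_F(K,\cdot)$ denote the surface area measure of $K|F$, computed in $F$. Cauchy's projection formula states that
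\begin{equation}\label{eq:cauchy}
V_k(K|E)=\int_{H(E,w)}\ip uw\,S_F(K,du).
\end{equation}
The support function of $K|F$ is the restriction of $h_K$ to $F$. For $K$ of class $C^2_+$ it follows from \eqref{eq:cauchy} that $\rho_K$ is a density of $V_k(K|\,\cdot\,)$, as claimed above.

\subsection{Minors of positive definite forms}

\begin{lemma}\label{lemma:minors}
Let $V$ be a Euclidean space of dimension greater than $k$.
\begin{enumerate}
\item[(i)] A positive definite form $A$ on $V$ is determined by the numbers $\Det_EA$, $E\in\Gr_k(V)$.
\item[(ii)] If $A$ is positive semidefinite and $0<c\leq\Det_EA\leq C$ for all $E\in\Gr_k(V)$, then its eigenvalues lie in a compact subset of $(0,\infty)$ that depends only on $c$, $C$, and $k$.
\item[(iii)] Let $\rho\colon\calF_k\to(0,\infty)$ be continuous. If \eqref{eq:ellipsoidal} holds with positive semidefinite $A(u)$ for a dense set of $u$, then $\rho$ is ellipsoidal and $A(u)$ depends continuously on $u\in S^{n-1}$.
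\end{enumerate}
\end{lemma}

\begin{proof}
Since $\dim V>k$, the quotient of any two eigenvalues is the quotient of two products of $k$ eigenvalues with distinct indices. In (ii) all such products lie in $[c,C]$, and the claim follows. If $A$ and $A'$ have the same minors, then all such products of the eigenvalues of $A'$ relative to $A$ equal $1$. Hence these eigenvalues coincide and equal $1$, which is (i).

For (iii), let $u_j\to u$, where \eqref{eq:ellipsoidal} holds at each $u_j$. By (ii), a subsequence of the $n\times n$ matrices $A(u_j)$ converges to a matrix that annihilates $u$ and is positive definite on $u^\perp$. Every $E\in\Gr_k(u^\perp)$ is a limit of subspaces $E_j\subset u_j^\perp$, so the limit matrix satisfies \eqref{eq:ellipsoidal} at $u$. Thus $\rho$ is ellipsoidal. The argument now applies to all convergent sequences, and by (i) the limit does not depend on the subsequence. This gives continuity.
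\end{proof}

\subsection{Double forms}

A double form of type $(p,q)$ on a vector space $V$ is a bilinear function $S(\xi;\zeta)$ of $\xi\in\Lambda^pV$ and $\zeta\in\Lambda^qV$. For $q\geq1$ its Bianchi sum is the double form of type $(p+1,q-1)$ given by
$$(\bia S)(v_0\wedge\cdots\wedge v_p;\zeta)=\sum_{i=0}^p(-1)^iS(v_0\wedge\cdots\wedge\widehat{v_i}\wedge\cdots\wedge v_p;v_i\wedge\zeta),$$
and we set $\bia S=0$ if $q=0$. On $V=\RR^n$ this can be written as
\begin{equation}\label{eq:b}
(\bia S)(\,\cdot\,;\zeta)=\sum_{j=1}^ndx_j\wedge S(\,\cdot\,;e_j\wedge\zeta).
\end{equation}
The next lemma is a standard extension of the fact that a curvature tensor is determined by its sectional curvatures; compare \cite{Kulkarni}.

\begin{lemma}\label{lemma:flags}
Let $S$ be a double form of type $(q+1,q)$ with $\bia S=0$. If
$$S(v_0\wedge v_1\wedge\cdots\wedge v_q;v_1\wedge\cdots\wedge v_q)=0\qquad\text{for all }v_0,\ldots,v_q\in V,$$
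then $S=0$.
\end{lemma}

\begin{proof}
We use induction on $q$, the case $q=0$ being trivial. For $v\in V$ put $S_v(\xi;\zeta)=S(v\wedge\xi;v\wedge\zeta)$. If $q\geq2$, then $(\bia S_v)(\xi;\zeta)=(\bia S)(v\wedge\xi;v\wedge\zeta)=0$. So $S_v$ satisfies the hypotheses for $q-1$, and $S_v=0$. Polarizing in $v$ we obtain
$$S(v\wedge\xi;w\wedge\zeta)=-S(w\wedge\xi;v\wedge\zeta).$$
Therefore $S(v_1\wedge\cdots\wedge v_{q+1};v_0\wedge\zeta)$ is alternating in $v_0,\ldots,v_{q+1}$. It follows that the $q+2$ terms in the Bianchi sum are equal, and hence each of them vanishes.
\end{proof}

\subsection{Spherical harmonics}

For $d\geq3$, $j\in\{0,1,2\}$, and $g\in C(S^{d-1})$ put
$$T_jg(a)=\int_{\{u\in S^{d-1}\colon\ip ua\geq0\}}\ip ua^j\,g(u)\,du,\qquad a\in S^{d-1}.$$
The following is well known (see, e.g., \cite{Groemer}); we include the short proof.

\begin{lemma}\label{lemma:harmonics}
$T_0$ and $T_2$ are injective on odd functions, and $T_1$ is injective on even functions. The same holds for signed measures.
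\end{lemma}

\begin{proof}
The operator $T_j$ is self-adjoint and commutes with $O(d)$. Hence it acts by a scalar on the spherical harmonics of degree $l$, and it suffices to show that this scalar is nonzero whenever $l+j$ is odd. Apply $T_j$ to the highest weight vector $(u_1+iu_2)^l$ and evaluate at $a=e_1$. In polar coordinates in the $(u_1,u_2)$-plane one finds that the scalar is a positive multiple of $\int_{-\pi/2}^{\pi/2}\cos^j\theta\cos(l\theta)\,d\theta$. For $j=0,1,2$ and $l+j$ odd this integral equals
$$\frac{2\sin(l\pi/2)}{l},\qquad\frac{2\cos(l\pi/2)}{1-l^2},\qquad\frac{4\sin(l\pi/2)}{l(4-l^2)},$$
respectively, and none of these numbers is zero.
\end{proof}

\subsection{Two estimates in Sobolev spaces}

Let $B\subset\RR^n$ be the open unit ball. We write $\|\cdot\|_p$ for the norm of $L^p(B)$, and $H^{-1}(B)$ for the space of restrictions to $B$ of elements of $H^{-1}(\RR^n)$, with the quotient norm. Partial derivatives are bounded operators $L^2(B)\to H^{-1}(B)$. The constants in the next two theorems depend only on the dimensions.

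\begin{theorem}[{\cite[Proposition 4.1]{CostabelMcIntosh}}]\label{thm:poincare}
Let $s\in\{-1,0\}$. Every closed form $\tau$ of positive degree with coefficients in $H^s(B)$ can be written as $\tau=d\eta$ with $\|\eta\|_{H^{s+1}(B)}\leq C\|\tau\|_{H^s(B)}$.
\end{theorem}

Let $\omega$ be a $1$-form with coefficients in $L^2(B)$. Applying the theorem first to $d\omega$ and then to $\omega-\eta$, we find $\varphi\in H^1(B)$ with
\begin{equation}\label{eq:poincare}
\|\omega-d\varphi\|_2\leq C\|d\omega\|_{H^{-1}(B)}.
\end{equation}

\begin{theorem}[{\cite[Proposition A.1]{FJM}}]\label{thm:truncation}
For every $\varphi\in H^1(B,\RR^m)$ and $\lambda>0$ there is a Lipschitz map $\psi\colon B\to\RR^m$ such that
$$\|d\psi\|_\infty\leq C\lambda\qquad\text{and}\qquad\|d\varphi-d\psi\|_2^2\leq C\int_{\{|d\varphi|>\lambda\}}|d\varphi|^2\,dx.$$
\end{theorem}

\section{Reduction to smooth double forms}

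For an oriented subspace $E$ of dimension $k$ let $\zeta_E\in\Lambda^k\RR^n$ be the corresponding unit $k$-vector. We orient each hemisphere $H(E,w)$ so that its orthogonal projection to $E$ preserves orientation.

Let $\calR$ be the vector space of continuous maps $R$ from $\RR^n\setminus\{0\}$ to the double forms of type $(k,k)$ on $\RR^n$ with the following properties:
\begin{enumerate}
\item[(R1)] $R_{tx}=t^{-k}R_x$ for $t>0$;
\item[(R2)] $R_x(\xi;\zeta)=0$ if $\xi$ or $\zeta$ lies in $x\wedge\Lambda^{k-1}\RR^n$;
\item[(R3)] $\bia R_x=0$;
\item[(R4)] for every oriented $E$, the integral of the differential $k$-form $R(\,\cdot\,;\zeta_E)$ over $H(E,w)$ is the same for all unit vectors $w\in E^\perp$.
\end{enumerate}

\begin{lemma}\label{lemma:inR}
If $\rho$ is an ellipsoidal density of a function $f$, then $R_x(\xi;\zeta)=\ip{\Lambda^kA(x)\xi}{\zeta}$ defines an element of $\calR$. Moreover, $R(\,\cdot\,;e_{i_1}\wedge\cdots\wedge e_{i_k})=\omega_{i_1}\wedge\cdots\wedge\omega_{i_k}$.
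\end{lemma}

\begin{proof}
The last formula, (R1), and (R2) are clear, and $R$ is continuous by Lemma~\ref{lemma:minors}. The symmetry of $A$ means that $\sum_jdx_j\wedge\omega_j=0$, which by \eqref{eq:b} gives (R3). For $u\in H(E,w)$ let $\xi_u$ be the unit $k$-vector of the oriented tangent space $E_u=(E+\RR w)\cap u^\perp$. Then $\zeta_E-\ip uw\xi_u$ lies in $u\wedge\Lambda^{k-1}\RR^n$, and so
$$R_u(\xi_u;\zeta_E)=\ip uw\,R_u(\xi_u;\xi_u)=\ip uw\,\rho(u,E_u).$$
By \eqref{eq:density} the integral in (R4) equals $f(E)$.
\end{proof}

\begin{lemma}\label{lemma:smooth}
Every element of $\calR$ is a locally uniform limit of smooth elements of $\calR$.
\end{lemma}

\begin{proof}
The group $SO(n)$ acts on $\calR$ by $(gR)_x(\xi;\zeta)=R_{g^{-1}x}(g^{-1}\xi;g^{-1}\zeta)$. Conditions (R1)--(R4) are linear and are preserved under locally uniform limits. Hence $R^\chi=\int_{SO(n)}\chi(g)\,gR\,dg$ lies in $\calR$ for every smooth function $\chi$ on $SO(n)$. For $t>0$ and $h\in SO(n)$ we have
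$$R^\chi_{the_1}(h\xi;h\zeta)=t^{-k}\int_{SO(n)}\chi(hg)\,(gR)_{e_1}(\xi;\zeta)\,dg,$$
which shows that $R^\chi$ is smooth. If $\chi$ runs through an approximate identity, then $R^\chi\to R$ locally uniformly.
\end{proof}

\section{Proof of Proposition~\ref{prop:bianchi}}

In this section $R$ is a smooth element of $\calR$, and $S$ is the field of double forms of type $(k+1,k)$ defined by
$$S(\,\cdot\,;\zeta)=d\big(R(\,\cdot\,;\zeta)\big),\qquad\zeta\in\Lambda^k\RR^n.$$
We are going to show that $S=0$.

\begin{lemma}\label{lemma:tangential}
We have $\bia S_x=0$, and $S_x(\xi;\zeta)=0$ if $\xi\in x\wedge\Lambda^k\RR^n$ or $\zeta\in x\wedge\Lambda^{k-1}\RR^n$.
\end{lemma}

\begin{proof}
Let $\zeta'\in\Lambda^{k-1}\RR^n$. By \eqref{eq:b} and (R3),
$$(\bia S)(\,\cdot\,;\zeta')=-d\big((\bia R)(\,\cdot\,;\zeta')\big)=0.$$
By (R1) and (R2), the form $R(\,\cdot\,;\zeta)$ is invariant under dilations and its contraction with the radial vector field vanishes. Cartan's formula shows that the contraction of $S(\,\cdot\,;\zeta)$ with this field vanishes too. Finally, applying $d$ to the identity $\sum_jx_jR(\,\cdot\,;e_j\wedge\zeta')=0$ gives
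$$(\bia R_x)(\,\cdot\,;\zeta')+S_x(\,\cdot\,;x\wedge\zeta')=0,$$
and the first term is zero.
\end{proof}

Fix an oriented subspace $G\subset\RR^n$ of dimension $k+2$, and let $\det\colon\Lambda^{k+2}G\to\RR$ be its volume form. Let $\Sigma=S^{n-1}\cap G$, with volume form $\sigma$. For $\zeta\in\Lambda^kG$ the restriction of $S(\,\cdot\,;\zeta)$ to $\Sigma$ is a multiple of $\sigma$. At $u\in\Sigma$ the factor is linear in $\zeta$ and, by Lemma~\ref{lemma:tangential}, vanishes on $u\wedge\Lambda^{k-1}G$. Hence there is a unique smooth tangent vector field $Y$ on $\Sigma$ such that
\begin{equation}\label{eq:Y}
S_u(\,\cdot\,;\zeta)|_{T_u\Sigma}=\det\big(u\wedge Y(u)\wedge\zeta\big)\,\sigma_u,\qquad u\in\Sigma,\ \zeta\in\Lambda^kG.
\end{equation}

\begin{lemma}\label{lemma:variation}
For all orthonormal vectors $a,b\in G$,
\begin{equation}\label{eq:variation}
\int_{\{u\in\Sigma\cap b^\perp\colon\ip ua\geq0\}}\ip ua^2\,\ip{Y(u)}b\,du=0.
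\end{equation}
\end{lemma}

\begin{proof}
Orient $E=G\cap a^\perp\cap b^\perp$ so that $\det(a\wedge b\wedge\zeta_E)=1$. The domain of integration in \eqref{eq:variation} is $H=H(E,a)$. The vector field $Z(u)=\ip uab-\ip uba$ generates rotations $g_t$ that fix $E$ pointwise. They map $H$ onto $H(E,g_ta)$, preserving orientation. Put $\Omega=R(\,\cdot\,;\zeta_E)$. By (R4), Cartan's formula, and Stokes' theorem,
$$0=\frac d{dt}\Big|_{t=0}\int_Hg_t^*\Omega=\int_H\iota_Z\,d\Omega+\int_{\partial H}\iota_Z\Omega .$$
The boundary term is zero because $Z$ vanishes on $\partial H\subset E$. On $H$ we have $\ip ub=0$. Thus $Z=\ip uab$, where $b$ is a unit normal of $H$ in $\Sigma$, and
$$\det(u\wedge Y\wedge\zeta_E)=\ip ua\ip Yb-\ip ub\ip Ya=\ip ua\ip Yb.$$
In view of \eqref{eq:Y}, the integral of $\iota_Z\,d\Omega$ is, up to sign, the left-hand side of \eqref{eq:variation}.
\end{proof}

\begin{lemma}\label{lemma:Y}
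A smooth tangent vector field $Y$ on $\Sigma$ that satisfies \eqref{eq:variation} for all orthonormal $a,b\in G$ is zero.
\end{lemma}

\begin{proof}
Replacing $a$ by $-a$ we see that the tangent field $u\mapsto Y(-u)$ also satisfies \eqref{eq:variation}. We may therefore assume that the map $Y\colon\Sigma\to G$ is odd or even.

If $Y$ is odd, then \eqref{eq:variation} says that the operator $T_2$ of the sphere $\Sigma\cap b^\perp$ annihilates the odd function $\ip Yb$. By Lemma~\ref{lemma:harmonics}, $\ip{Y(u)}b=0$ whenever $b\perp u$. Hence $Y=0$.

Let $Y$ be even. For $c\in G$ consider the tangent field $X_c(u)=\ip uc^2\,Y(u)$. On $b^\perp$ the function $\ip uc^2$ is a multiple of $\ip ua^2$ for some unit vector $a\perp b$. Adding \eqref{eq:variation} for $a$ and $-a$ shows that the flux of $X_c$ through every equator $\Sigma\cap b^\perp$ is zero. By the divergence theorem, $T_0(\dv X_c)=0$ on $\Sigma$. The antipodal map pushes $X_c$ forward to $-X_c$, so $\dv X_c$ is odd, and Lemma~\ref{lemma:harmonics} yields
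$$0=\dv X_c=\ip uc^2\dv Y+2\ip uc\ip Yc\qquad\text{for all }u\in\Sigma,\ c\in G.$$
At a given point $u$, the choice $c=u$ gives $\dv Y(u)=0$. The choice $c=u+Y(u)$ then gives $Y(u)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bianchi}]
Let $u\in S^{n-1}$, let $v_0,\ldots,v_k\in u^\perp$ be linearly independent, and let $G$ be the span of $u,v_0,\ldots,v_k$. By \eqref{eq:Y} and Lemmas~\ref{lemma:variation} and~\ref{lemma:Y},
$$S_u(v_0\wedge\cdots\wedge v_k;v_1\wedge\cdots\wedge v_k)=0.$$
This is trivially true for dependent vectors. Since $\bia S_u=0$, Lemma~\ref{lemma:flags} shows that the restriction of $S_u$ to $u^\perp$ is zero, and by Lemma~\ref{lemma:tangential} we get $S_u=0$. By homogeneity $S=0$.

Thus the forms $R(\,\cdot\,;\zeta)$ are closed for every smooth $R\in\calR$. By Lemma~\ref{lemma:smooth} they are closed for every $R\in\calR$, and it remains to apply Lemma~\ref{lemma:inR}.
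\end{proof}

\section{Proof of Proposition~\ref{prop:thomas}}

We begin with the linearization of the problem at the forms $dx_1,\ldots,dx_{k+2}$. In this section $I=\{i_1<\cdots<i_k\}$ runs through the $k$-element subsets of $\{1,\ldots,k+2\}$. For a tuple $\tau=(\tau_1,\ldots,\tau_{k+2})$ of alternating $2$-forms on $\RR^n$ put
$$L(\tau)_I=\sum_{s=1}^k(-1)^{s-1}\,\tau_{i_s}\wedge dx_{I\setminus\{i_s\}}.$$

\begin{lemma}\label{lemma:injective}
The linear map $\tau\mapsto(L(\tau)_I)_I$ is injective.
\end{lemma}

\begin{proof}
Suppose that $L(\tau)=0$. Multiplying $L(\tau)_I$ by $dx_j$ we obtain $\tau_j\wedge dx_I=0$ for $j\in I$. Given $j$ and two indices $p,q\in\{1,\ldots,n\}\setminus\{j\}$, we can choose $I$ with $j\in I$ and $p,q\notin I$. Hence the monomial $dx_p\wedge dx_q$ does not occur in $\tau_j$. This means that
$$\tau_j=\theta_j\wedge dx_j,\qquad\theta_j=\sum_{p\neq j}\theta_{jp}\,dx_p .$$
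Now $L(\tau)_I=\sum_{j\in I}\theta_j\wedge dx_I$, and so $\sum_{j\in I}\theta_{jp}=0$ whenever $p\notin I$. For fixed $p$ there are at least $k+1$ numbers $\theta_{jp}$, $j\neq p$, and any $k$ of them add up to zero. Therefore they all vanish.
\end{proof}

\begin{lemma}\label{lemma:small}
There is $\varepsilon=\varepsilon(n,k)>0$ with the following property. Let $\omega=(\omega_1,\ldots,\omega_{k+2})$ be a tuple of $1$-forms on $B$ with $\|\omega-dx\|_\infty\leq\varepsilon$, where $dx=(dx_1,\ldots,dx_{k+2})$. If all $\omega_I$ are closed, then $d\omega=0$.
\end{lemma}

\begin{proof}
Let $0<\varepsilon\leq1$. Constants denoted by $C$ depend only on $n$ and $k$. The number $\delta=\|d\omega\|_{H^{-1}(B)}$ is finite, and by \eqref{eq:poincare} there is $\varphi\in H^1(B,\RR^{k+2})$ with
$$\|\omega-dx-d\varphi\|_2\leq C\delta.$$
On the set where $|d\varphi|>2\varepsilon$ we have $|d\varphi|\leq2|\omega-dx-d\varphi|$. Hence Theorem~\ref{thm:truncation} with $\lambda=2\varepsilon$ provides a Lipschitz map $\psi$ with $\|d\psi\|_\infty\leq C\varepsilon$ and $\|d\varphi-d\psi\|_2\leq C\delta$. The tuples $\alpha=dx+d\psi$ and $\eta=\omega-\alpha$ satisfy
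\begin{equation}\label{eq:split}
\|\alpha-dx\|_\infty\leq C\varepsilon,\qquad\|\eta\|_2\leq C\delta,\qquad d\eta=d\omega.
\end{equation}

The products $\alpha_I$ are closed. Indeed, this is clear for smooth $\psi$, and the differentials of the mollifications of $\psi$ are uniformly bounded and converge almost everywhere. Consequently,
$$\omega_I-\alpha_I=\sum_{s=1}^k\alpha_{i_1}\wedge\cdots\wedge\alpha_{i_{s-1}}\wedge\eta_{i_s}\wedge\omega_{i_{s+1}}\wedge\cdots\wedge\omega_{i_k}$$
is closed. Each $\alpha_i$ and each $\omega_i$ differs from $dx_i$ by at most $C\varepsilon$, so that
$$\omega_I-\alpha_I=\sum_{s=1}^k(-1)^{s-1}\eta_{i_s}\wedge dx_{I\setminus\{i_s\}}+r_I,\qquad|r_I|\leq C\varepsilon|\eta|\quad\text{almost everywhere}.$$
Applying $d$ we obtain $L(d\omega)_I=-dr_I$ in the sense of distributions. By Lemma~\ref{lemma:injective} the map $L$ has a left inverse with constant coefficients. Together with \eqref{eq:split} this gives
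$$\delta\leq C\sum_I\|dr_I\|_{H^{-1}(B)}\leq C\sum_I\|r_I\|_2\leq C\varepsilon\delta .$$
If $\varepsilon$ is small enough, then $\delta=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thomas}]
Let $W$ be the real vector space spanned by $\omega_1,\ldots,\omega_N$. The product of any $k$ elements of $W$ is closed. Fix a point $x_0$. The elements of $W$ that do not vanish at $x_0$ span $W$, and each of them belongs to a family of $k+2$ elements of $W$ that are linearly independent at $x_0$. Since closedness is a local property, it suffices to show that the members of such a family are closed near $x_0$.

Call them again $\omega_1,\ldots,\omega_{k+2}$. After an affine change of coordinates we have $x_0=0$ and $\omega_i(0)=dx_i$. Let $m_r(x)=rx$. The forms $r^{-1}m_r^*\omega_i$ have closed $k$-fold products and, by continuity, converge to $dx_i$ uniformly on $B$ as $r\to0$. By Lemma~\ref{lemma:small} they are closed on $B$ for small $r$. Hence the $\omega_i$ are closed on $rB$.
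\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:proof}

The following lemma holds for all $2\leq k\leq n-2$.

\begin{lemma}\label{lemma:integration}
Let $\rho$ be an ellipsoidal density of $f$ for which the forms \eqref{eq:omega} are closed. Then there is a body $K$ of class $C^2_+$, unique up to translation, with $\rho_K=\rho$. It satisfies $V_k(K|\,\cdot\,)=f$. If $\rho$ is even, then $K$ has a center of symmetry.
\end{lemma}

\begin{proof}
Since $\RR^n\setminus\{0\}$ is simply connected and the $\omega_i$ are continuous and closed, there is a $C^1$ map $y\colon\RR^n\setminus\{0\}\to\RR^n$ with $Dy=A$. As $A(x)x=0$, this map is homogeneous of degree $0$. The function $h(x)=\ip x{y(x)}$ is homogeneous of degree $1$, and since $A$ is symmetric, $\nabla h(x)=y(x)+A(x)x=y(x)$. Thus $h$ is $C^2$ with $D^2h=A$. It is convex on all lines that miss the origin and hence, by continuity, on $\RR^n$. Therefore $h$ is the support function of a body $K$ of class $C^2_+$ with $\rho_K=\rho$, and \eqref{eq:density} shows that $V_k(K|\,\cdot\,)=f$.

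By Lemma~\ref{lemma:minors}, $\rho_K$ determines $D^2h_K$, and so it determines $K$ up to translation. If $\rho$ is even, then $\rho_{-K}=\rho_K$, and $-K$ is a translate of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
At every point the forms \eqref{eq:omega} span a space of dimension $n-1\geq k+2$. By Propositions~\ref{prop:bianchi} and~\ref{prop:thomas} they are closed, and Lemma~\ref{lemma:integration} applies. The converse part of the last assertion was noted in Section~\ref{sec:convex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $K$ is origin-symmetric and of class $C^2_+$, then $\rho_K$ is even and positive. So (a) implies (c). That (b) implies (a) follows from the preceding proof and the last assertion of Lemma~\ref{lemma:integration}.

Assume (c). Let $\rho$ be the even density of $f$, and let $K$ be an origin-symmetric body with $V_k(K|\,\cdot\,)=f$. For every $F\in\Gr_{k+1}(\RR^n)$ the measure $S_F(K,\cdot)$ is even. Comparing \eqref{eq:density} with \eqref{eq:cauchy} and using Lemma~\ref{lemma:harmonics}, we obtain
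$$S_F(K,du)=\rho(u,F\cap u^\perp)\,du.$$
Let $D\subset S^{n-1}$ be a Borel set of full measure on which $h_K$ has a second order expansion. At $u\in D\cap F$ the Hessian of $h_{K|F}$ is the restriction of the Hessian of $h_K$. By the facts recalled in Section~\ref{sec:convex},
$$\rho(u,F\cap u^\perp)=\Det_{F\cap u^\perp}A_K(u)$$
for all $u\in D\cap F$ outside a null set of the sphere $S^{n-1}\cap F$. The invariant measure on $\calF_k$ can be computed by integrating first over $u$ and then over $F=E+\RR u$, or first over $E$ and then over $u$. Hence for almost every $u\in D$ we have $\rho(u,E)=\Det_EA_K(u)$ for almost every $E\in\Gr_k(u^\perp)$, and then for every $E$ by continuity. Lemma~\ref{lemma:minors}(iii) shows that $\rho$ is ellipsoidal, which is (b).
\end{proof}

\begin{remark}
For $2\leq k\leq n-3$, a positive function on $\Gr_k(\RR^n)$ is the projection function of an origin-symmetric convex body if and only if it is a uniform limit of functions satisfying (b). One direction follows from the density of the class $C^2_+$. Conversely, let the projection functions of origin-symmetric bodies $K_j$ converge uniformly to a positive function. Lemma~\ref{lemma:minors}(ii), applied to their John ellipsoids, shows that the $K_j$ are uniformly bounded, and Blaschke's selection theorem provides the required body.
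\end{remark}

\section{Sums of projection functions and the case $k=n-2$}

Corollary~\ref{cor:sums} is now a matter of linear algebra. Let $p(x_1,\ldots,x_k)$ be either the polynomial $1+x_1\cdots x_k$ or an elementary symmetric polynomial $s_i$ with $1\leq i<k$. We write
$$p=\alpha+\beta(x_1+x_2)+\gamma x_1x_2,$$
where $\alpha,\beta,\gamma$ depend only on $x_3,\ldots,x_k$. If these variables are positive, then
\begin{equation}\label{eq:newton}
\alpha\gamma-\beta^2\neq0.
\end{equation}
Indeed, in the first case this expression equals $x_3\cdots x_k$. In the second case it equals $s_is_{i-2}-s_{i-1}^2$ (with $s_{-1}=0$), which is negative by Newton's inequalities.

\begin{lemma}\label{lemma:almost}
Let $A$ and $B$ be positive definite forms on a Euclidean space $V$ of dimension $m\geq k+2$. For $E\in\Gr_k(V)$ let $x(E)\in\RR^k$ be the eigenvalues of $A|_E$ relative to $B|_E$. There is a positive definite form $C$ with
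\begin{equation}\label{eq:C}
p(x(E))=\frac{\Det_EC}{\Det_EB}\qquad\text{for all }E\in\Gr_k(V)
\end{equation}
if and only if $A$ and $B$ are almost proportional.
\end{lemma}

\begin{proof}
Neither side of \eqref{eq:C} depends on the inner product. We may thus assume that $B$ is the inner product and that $A$ is diagonal with entries $a_1,\ldots,a_m$ in an orthonormal basis $e_1,\ldots,e_m$. The forms are almost proportional precisely if at least $m-1$ of the $a_i$ coincide.

Suppose that $C$ exists. The left-hand side of \eqref{eq:C} is invariant under the reflections in the coordinate hyperplanes. By Lemma~\ref{lemma:minors}(i) the same is true of $C$, so $C$ is diagonal, with entries $c_1,\ldots,c_m$, say. Given distinct indices $i,j,r,t$, choose a set $J$ of $k-2$ further indices and put $q(x,y)=p(x,y,(a_l)_{l\in J})$. Then $q(a_i,a_r)=c_ic_r\prod_{l\in J}c_l$, and similarly for the other pairs. Hence
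$$0=q(a_i,a_r)q(a_j,a_t)-q(a_i,a_t)q(a_j,a_r)=(\alpha\gamma-\beta^2)(a_i-a_j)(a_r-a_t).$$
By \eqref{eq:newton}, $(a_i-a_j)(a_r-a_t)=0$. If the $a_i$ are not all equal, we may assume that $a_1\neq a_2$. Then $a_3=\cdots=a_m$, and $(a_1-a_3)(a_2-a_4)=0$ shows that $a_1$ or $a_2$ has the same value.

Conversely, let $a_2=\cdots=a_m=a$. If $\lambda$ is the squared length of the projection of $e_1$ to $E$, then $x(E)=(\lambda a_1+(1-\lambda)a,a,\ldots,a)$. As $p$ is affine in each variable,
$$p(x(E))=\lambda\,p(a_1,a,\ldots,a)+(1-\lambda)\,p(a,\ldots,a).$$
Define $c,c_1>0$ by $c^k=p(a,\ldots,a)$ and $c_1c^{k-1}=p(a_1,a,\ldots,a)$. The diagonal form with entries $c_1,c,\ldots,c$ satisfies \eqref{eq:C}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sums}]
Up to positive constant factors, the even densities of the three functions are
$$\Det_EA_K(u)+\Det_EA_L(u),\qquad\Det_EA_K(u)+\Det_EA_K(-u),\qquad s_i\big(A_K(u)|_E\big),$$
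where $s_i$ is applied to the eigenvalues. To obtain the third one, write down \eqref{eq:density} for the parallel body of $K$ at distance $t$, apply Steiner's formula in $E$, and compare the coefficients of $t^{k-i}$. All three densities are positive. By the equivalence of (b) and (c) in Theorem~\ref{thm:main}, each of the functions lies in $\mathcal P_k$ if and only if its density is ellipsoidal. Lemma~\ref{lemma:almost} with $V=u^\perp$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim2}]
The Hessian of a $C^2$ function satisfies \eqref{eq:codazzi}, so the conditions are necessary. They are sufficient by Lemma~\ref{lemma:integration}.

It remains to show that \eqref{eq:codazzi} cannot be omitted. The description in terms of $T$ given before the statement of the theorem shows that for $k=n-2$ a sum of two ellipsoidal functions is ellipsoidal. If \eqref{eq:codazzi} could be omitted, then the sum of the $k$th projection functions of any two ellipsoids in $\RR^{k+2}$ would therefore be the projection function of an origin-symmetric body.

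Assume that this is the case. In $\RR^{k+3}$ let $K$ be the unit ball, let $L$ be a centered ellipsoid with pairwise distinct semi-axes, and put $f=V_k(K|\,\cdot\,)+V_k(L|\,\cdot\,)$. Projections of ellipsoids are ellipsoids. Hence every linear hyperplane $G$ contains an origin-symmetric body $M_G$ whose $k$th projection function is the restriction of $f$ to $\Gr_k(G)$. For $G\neq G'$, Aleksandrov's projection theorem shows that $M_G$ and $M_{G'}$ have the same projection to the $(k+1)$-dimensional space $G\cap G'$. The support functions of the bodies $M_G$ thus fit together to an even function on $\RR^{k+3}$. This function is sublinear, since any two vectors lie in a hyperplane. It is therefore the support function of an origin-symmetric body with projection function $f$.

On the other hand, at an endpoint of an axis the principal radii of curvature of $L$ are pairwise distinct. This contradicts Corollary~\ref{cor:sums}(i).
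\end{proof}

\end{document}
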